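\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oV}{\overline{V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{\Large\bf Uniqueness and rate of convergence in the singular limit of a selection-mutation model with heavy-tailed mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small mutation limit of a nonlocal selection-mutation equation whose mutation kernel has algebraic tails. Mirrahimi proved that the Hopf-Cole transform of the solution converges, along subsequences, to a minimal supersolution of a Hamilton-Jacobi equation with constraint. We identify every such limit as the value of a control problem in which lineages may jump at a logarithmic cost.

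If the derivative of the growth rate with respect to the population size is locally Lipschitz, the limit is unique and the whole family converges. The error is $O(\e|\log\e|^2)$ plus the error on the initial data, in any dimension and without concavity. Examples show that the rate is optimal up to one logarithm, that convergence may fail if Lipschitz is replaced by any H\"older exponent below one, and that the limit need not be a viscosity solution.
\end{abstract}

\noindent\textbf{AMS Class. No:} 35B25, 35F21, 47G20, 49L25, 60F10, 92D15

\section{Introduction}

\subsection{Model and motivation}

This paper concerns the behavior, as $\e\to0$, of the solution of
\begin{equation}\label{SMe}
\begin{cases}
\displaystyle \e\p_tn_\e(t,x)=\int_{\R^d}\big(n_\e(t,x+\Phi(\e z))-n_\e(t,x)\big)M(dz)+n_\e(t,x)R(x,I_\e(t)),\\[2mm]
\displaystyle I_\e(t)=\int_{\R^d}n_\e(t,x)\,dx,\qquad n_\e(0,\cdot)=n_\e^0 .
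\end{cases}
\end{equation}
The first integral is a principal value. The exponent $\al\in(0,1)$ is fixed and, for $z=k\nu$ with $k>0$ and $\nu\in S^{d-1}$,
$$
\Phi(z)=(e^k-1)\nu,\qquad M(dz)=\frac{e^k\,dk\,dS(\nu)}{(e^k-1)^{1+2\al}} .
$$
The unknown $n_\e$ is the density of individuals with trait $x$. They grow at rate $R$ and compete through the total size $I_\e$. For $\e=1$ the mutation term is a fractional laplacian, which was obtained from an individual based model in \cite{JMW}. The rescaling is due to M\'el\'eard and Mirrahimi \cite{MM}. It makes typical mutations small and keeps their tails algebraic.

The Hamilton-Jacobi approach to such models \cite{DJMP,PB,BMP} studies $u_\e=\e\log n_\e$. Here it leads formally to
\begin{equation}\label{HJ}
\p_tu-H(D_xu)=R(x,I(t)),\qquad \max_x u(t,x)=0,\qquad H(p)=\int\big(\cosh(p\cdot z)-1\big)M(dz),
\end{equation}
with $H(p)=+\infty$ for $|p|>2\al$. The main theorem of Mirrahimi \cite{M} states that $(u_\e,I_\e)$ converges along subsequences to a pair $(u,I)$, where $u$ satisfies the constraint and is the smallest viscosity supersolution such that
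\begin{equation}\label{log}
u(t,x+h)-u(t,x)\le c(h):=2\al\log(1+|h|).
\end{equation}
This determines $u$ once $I$ is known. It does not say whether $I$ depends on the subsequence, and it gives no rate. It is also expected in \cite{M} that $u$ is not a viscosity solution in general. We address these three questions.

For thin tails, uniqueness for the constrained equation was proved for separable growth rates in \cite{PB} and under concavity in \cite{MR}. Calvez and Lam \cite{CL} proved it for convex superlinear $C^2$ Hamiltonians, among functions $I$ of bounded variation. Kim \cite{K} showed that it can fail when $R$ is not strictly decreasing in $I$. These results do not cover infinite Hamiltonians or the condition \eqref{log}. For exponential tails, which also give an infinite Hamiltonian \cite{BC}, Jeddi \cite{J1,J2} obtained along subsequences an obstacle problem and a variational formula over absolutely continuous paths. Error estimates are known for the classical laplacian when $R$ and the initial datum are strictly concave, so that the limit is smooth; Guinet, Mirrahimi and Roquejoffre \cite{GMR} then obtain a first order expansion. Without the constraint, the optimal vanishing viscosity rate for uniformly convex Hamiltonians is $\e|\log\e|$; see Chaintron and Daudin \cite{CD} and the independent work of Cirant and Goffi discussed there. We know of no earlier rate for the constrained problem without concavity, where $u$ may have several maxima and $I$ may jump.

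As in \cite{F,CH,J2}, we start from the Feynman-Kac formula. Our stability estimate is a quantitative form of the argument of \cite{CL}, adapted to paths with jumps. Most of the work goes into the rate. We use the strict concavity of the jump cost to show that a lineage with many sizeable jumps is far from optimal. We then treat the small jumps by averaging two independent lineages at scale $\e$, which gives exactly a lineage at scale $\e/2$.

\subsection{Assumptions}

We work under the hypotheses of \cite{M}. For some constants $0<I_m<I_M$ and $K_1,K_2>0$,
\begin{equation}\label{R1}
\min_xR(x,I_m)=0=\max_xR(x,I_M),\qquad -K_1\le\p_IR\le-K_1^{-1},
\end{equation}
\begin{equation}\label{R2}
|R|,\ |D_xR|,\ \|D_x^2R\|\le K_2\qquad\text{on }\R^d\times[I_m/2,2I_M],
\end{equation}
the latter in the sense of $W^{2,\infty}(\R^d)$. The initial data $n_\e^0=e^{u_\e^0/\e}$ satisfy, for some $A\in(0,\al)$ and $C_0,C_1>0$,
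\begin{equation}\label{U1}
u_\e^0\in C(\R^d),\qquad u_\e^0\to u^0\ \text{ locally uniformly},
\end{equation}
\begin{equation}\label{U2}
n_\e^0(x)\le C_0\big(C_1(1+|x|^2)\big)^{-A/\e},\qquad I_m\le\int n_\e^0\le I_M .
\end{equation}
In particular $u^0$ tends to $-\infty$ at infinity and $\max u^0=0$. By $n_\e$ we mean the mild solution of \eqref{SMe} that is bounded on bounded time intervals. For uniqueness we also need that
\begin{equation}\label{Lip}
\p_IR\ \text{ is locally Lipschitz on }\R^d\times[I_m,I_M].
\end{equation}
This holds if $R\in C^2$, the regularity used in \cite{CL}.

\subsection{Main results and plan of the paper}

A \emph{path} $\gamma$ on $[0,t]$ consists of a starting point $y$, a velocity $v\in L^1(0,t;\R^d)$ and finitely many jumps $(\tau_j,h_j)\in[0,t]\times\R^d$, whose times need not be distinct. Its position and its action are
$$
\gamma(s)=y+\int_0^sv+\sum_{\tau_j\le s}h_j,\qquad \cA(\gamma)=\int_0^tL(v)\,ds+\sum_jc(h_j),
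$$
where $L(v)=\sup_{|p|<2\al}(p\cdot v-H(p))$. For a measurable $I:\R^+\to[I_m,I_M]$ we set
\begin{equation}\label{V}
\cJ_I(\gamma)=u^0(y)+\int_0^tR(\gamma(s),I(s))\,ds-\cA(\gamma),\qquad V_I(t,x)=\sup_{\gamma(t)=x}\cJ_I(\gamma).
\end{equation}
The limit problem is to find such an $I$ with
\begin{equation}\label{P}
\oV_I(t):=\max_xV_I(t,x)=0\qquad\text{for all }t\ge0 .
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{R1}--\eqref{U2}.

(i) Every sequence $\e\to0$ has a subsequence along which $I_\e\to I$ in $L^1_{\rm loc}(\R^+)$ and $u_\e\to V_I$ locally uniformly in $(0,\infty)\times\R^d$, where $I$ is a nondecreasing solution of \eqref{P}.

(ii) Assume also \eqref{Lip}. Then \eqref{P} has exactly one measurable solution $I$, up to null sets, and the whole family $(u_\e,I_\e)$ converges to $(u,I)$, with $u=V_I$. Moreover, for all $T,\varrho>0$ there are $C,\varrho'>0$ such that, for $\e$ small,
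\begin{equation}\label{rate}
\sup_{\substack{|\log\e|^{-1}\le t\le T\\ |x|\le\varrho}}|u_\e-u|
+\sup_{t\le T}\Big|\int_0^t(I_\e-I)\Big|+\int_0^T|I_\e-I|^2\le C\big(\e|\log\e|^2+\omega_\e\big),
\end{equation}
where $\omega_\e=\sup\{|u_\e^0(y')-u^0(y)|:\ |y|\le\varrho',\ |y'-y|\le\e\}$.
\end{theorem}

Note that $\omega_\e\to0$ by \eqref{U1}. If $u^0$ is locally Lipschitz and $n_\e^0$ is a multiple of $e^{u^0/\e}$, then $\omega_\e=O(\e|\log\e|)$. Adding a jump at the final time shows that $V_I$ satisfies \eqref{log}. Since $u^0$ need not do so, an initial layer has to be excluded in \eqref{rate}.

The second theorem shows how far these statements can be improved.

\begin{theorem}\label{th:sharp}
(i) Let $d=1$ and $\sigma\in(0,1)$. There are data satisfying \eqref{R1}--\eqref{U2}, with $\p_IR\in C^{0,\sigma}$, for which \eqref{P} has two distinct solutions and $(I_\e)_\e$ does not converge in $L^1_{\rm loc}(\R^+)$.

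(ii) In every dimension there are data satisfying \eqref{R1}--\eqref{Lip}, with $\omega_\e=O(\e)$, such that for some $\varrho$ and all small $\e$,
$$
\max_{|x|\le\varrho}\,(u_\e-u)(1,x)\ge\tfrac d2\,\e|\log\e|-C\e .
$$
For these data, $u$ is not a viscosity subsolution of \eqref{HJ} in $(0,\infty)\times\R^d$.
\end{theorem}

Thus subsequences cannot be avoided under the hypotheses of \cite{M} alone, and \eqref{Lip} is sharp in the H\"older scale. The last assertion confirms the expectation of \cite{M}. We do not know whether the second logarithm in \eqref{rate} is needed.

Section \ref{sec:pre} collects estimates on paths and the Feynman-Kac formula. Sections \ref{sec:up} and \ref{sec:double} bound $u_\e$ from above, and Section \ref{sec:low} bounds it from below. Section \ref{sec:stab} studies \eqref{P}. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:ex}.

From now on $T$ and $\varrho$ are fixed, $0<t\le T$, $|x|\le\varrho$, $\e$ is small and $\ell=|\log\e|$. Constants, including $\varrho'$, may depend on the data, $T$ and $\varrho$. They do not depend on $\e$, $t$, $x$ or the function $I$. When $I$ is fixed we drop it from the notation and write $F(\gamma)=\int_0^tR(\gamma(s),I(s))\,ds$.

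\section{Preliminary estimates}\label{sec:pre}

We use one result from \cite{M}.

\begin{prop}[{\cite[Proposition 2.1]{M}}]\label{prop:M}
Assume \eqref{R1}--\eqref{U2}. For $\e$ small, $I_m\le I_\e\le I_M$, the family $(I_\e)_\e$ is bounded in $BV(0,T)$, and
$n_\e(t,x)\le C_0e^{C_2t/\e}(C_1(1+|x|^2))^{-A/\e}$ on $\R^+\times\R^d$ for some constant $C_2$.
\end{prop}

\subsection{The Hamiltonian and the action}

Write $H(p)=\psi(|p|)$. On $[0,2\al)$ the function $\psi$ is smooth, $\psi(0)=\psi'(0)=0$, and $\psi''$ is positive and nondecreasing. Hence $L$ is convex, radial and $2\al$-Lipschitz, $L(0)=0$, and $L(v)\ge C^{-1}\min(|v|^2,|v|)$.

For $0<\eta\le\al$, let $v^\eta$ be the projection of $v$ on the closed ball of radius $\psi'(2\al-\eta)$. Then $v^\eta=\nabla H(p)$ with $|p|\le2\al-\eta$, and $L(v^\eta)=p\cdot v^\eta-H(p)$. Using this $p$ in the definition of $L(v)$ gives
\begin{equation}\label{trunc}
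L(v)\ge L(v^\eta)+(2\al-\eta)|v-v^\eta| .
\end{equation}
We also have
\begin{equation}\label{Hess}
\Delta H(p)=\int|z|^2e^{p\cdot z}M(dz)\le C\psi''(2\al-3\eta)\qquad\text{if }|p|\le2\al-\eta,\quad 0<\eta\le\al/3 .
\end{equation}
Indeed, for $k\ge1$ and $a\in[\al,2\al]$, the integrals of $\cosh(ka\nu_1)$ and of $\nu_1^2\cosh(ka\nu_1)$ over the sphere are both comparable to $e^{ka}k^{(1-d)/2}$. So, for $\eta\le\al$, both $\Delta H((2\al-\eta)e_1)$ and $\psi''(2\al-\eta)$ are comparable to $w(\eta)=\int_1^\infty k^{(5-d)/2}e^{-\eta k}dk$. A change of variables gives $w(\eta)\le C(1+w(3\eta))\le Cw(3\eta)$ for $\eta\le\al/3$. Since $\Delta H$ is radially nondecreasing, \eqref{Hess} follows.

By \eqref{R2}, for bounded measurable functions $\gamma$ and $\zeta$,
\begin{equation}\label{F1}
|F(\gamma+\zeta)-F(\gamma)|\le K_2\int_0^t\min(|\zeta|,2)\le2K_2\int_0^t\log(1+|\zeta|),
\end{equation}
\begin{equation}\label{F2}
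\Big|F(\gamma+\zeta)-F(\gamma)-\int_0^tD_xR(\gamma,I)\cdot\zeta\Big|\le\frac{K_2}2\int_0^t|\zeta|^2 .
\end{equation}
The \emph{length} $\int|v|+\sum|h_j|$ of a path is at most $C(t+\cA)+e^{\cA/(2\al)}-1$. The constant path gives $V(t,x)\ge-C$. Hence there is $\Lambda_0$ such that every path ending at $x$ with $\cJ\ge V(t,x)-1$ has length at most $\Lambda_0$. Similarly $|\sup_xV(t,x)|\le K_2t$, and paths whose value is within $1$ of this supremum have bounded length and bounded starting point. So the maximum in \eqref{P} is attained in a ball that depends only on $T$ and the data.

\subsection{Nearly optimal paths}

The next lemma says that merging jumps is profitable. Its proof uses the extreme point argument familiar from the Shapley-Folkman lemma.

\begin{lemma}\label{lem:merge}
There are $\kappa>0$ and $N_0$ with the following property. Let $\gamma$ have length at most $\Lambda_0$ and jumps $h_j=\rho_j\nu_j$ with $|\nu_j|=1$. Let $0\le b_j\le\rho_j$. Then there are numbers $a_j\ge0$, at most $N_0$ of them nonzero, such that the path $\hat\gamma$ obtained by replacing each $\rho_j$ with $\rho_j-b_j+a_j$ has the same endpoint and satisfies
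$$
\cJ(\hat\gamma)\ge\cJ(\gamma)+\kappa\Big(\sum b_j\Big)^2-\sum b_j^2 .
$$
\end{lemma}

\begin{proof}
Let $\theta=\al(1+\Lambda_0)^{-2}<1$ and $N=\lceil4(d+1)K_2T/\theta\rceil$. Partition $[0,t]$ into $N$ intervals of equal length. Consider the indices $j$ for which $\tau_j$ lies in the $i$-th interval, and let $D_i$ be the sum of the corresponding $b_j$. The vector $(b_j)$ belongs to the polytope
$$
\Big\{a_j\ge0,\quad \sum a_j=D_i,\quad \sum a_j\nu_j=\sum b_j\nu_j\Big\},
$$
whose vertices have at most $d+1$ nonzero coordinates. So $(b_j)$ is the mean of a random vertex $(a_j)$, and by the Cauchy-Schwarz inequality
$$
\E\sum(a_j-b_j)^2=\E\sum a_j^2-\sum b_j^2\ge\frac{D_i^2}{d+1}-\sum b_j^2 .
$$
Do this in every interval. Then $\hat\gamma$ has the same length and endpoint as $\gamma$. The difference $\hat\gamma-\gamma$ has mean zero and is bounded by $2D_i$ on the $i$-th interval. The second derivative of $2\al\log(1+\rho)$ is at most $-2\theta$ on $[0,\Lambda_0]$. With \eqref{F2} we get
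$$
\E\cJ(\hat\gamma)-\cJ(\gamma)\ge\Big(\frac\theta{d+1}-\frac{2K_2T}N\Big)\sum_iD_i^2-\sum b_j^2\ge\frac{\theta}{2(d+1)N}\Big(\sum b_j\Big)^2-\sum b_j^2 .
$$
Some realization does at least as well as the mean. We take $N_0=(d+1)N$.
\end{proof}

Set $m_0=\lceil2/\kappa\rceil$. If a path ending at $x$ has $m\ge m_0$ jumps of size at least $\rho$, then
\begin{equation}\label{gap}
\cJ(\gamma)\le V(t,x)-\min\big(1,\tfrac\kappa2m^2\rho^2\big).
\end{equation}
Indeed, either $\cJ(\gamma)\le V(t,x)-1$, or Lemma \ref{lem:merge} applies with $b_j=\rho$ for these $m$ jumps and $b_j=0$ for the others.

\begin{lemma}\label{lem:good}
There is a path ending at $x$, with at most $C$ jumps and $\cJ\ge V(t,x)-C\e$, whose velocity is $\nabla H(p(s))$ for a step function $p$ satisfying $|p|<2\al$ and $\int_0^t\Delta H(p)\le C\ell$.
\end{lemma}

\begin{proof}
By density, there is a path $\gamma$ ending at $x$, with $\cJ(\gamma)\ge V(t,x)-\e$, whose velocity $v$ is a step function. For $\sqrt\e\le\eta\le\al$ put $D_\eta=\int|v-v^\eta|$. Take a subdivision of $[0,t]$ on whose intervals $v$ is constant. Replace $v$ by $v^\eta$, and add at the end of each interval a jump equal to the integral of $v-v^\eta$ over it.

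The new path $\gamma^\eta$ has the same length and endpoint. Its new jumps have total size $D_\eta$ and cost at most $2\al D_\eta$. If the subdivision is fine enough, the sum of their squares and $|F(\gamma^\eta)-F(\gamma)|$ are both at most $\e$. By \eqref{trunc},
$$
\cJ(\gamma^\eta)\ge V(t,x)-2\e-\eta D_\eta .
$$
Apply Lemma \ref{lem:merge} with $b_j=\rho_j$ for the new jumps and $b_j=0$ for the others. It gives $\kappa D_\eta^2\le3\e+\eta D_\eta$, hence $D_\eta\le C\eta$.

We keep $\gamma^{\sqrt\e}$, whose value is at least $V(t,x)-C\e$, and write its velocity as $\nabla H(p)$. Let $\eta=2^i\sqrt\e\le\al/3$ with $i\ge0$. On the set where $\eta\le2\al-|p|\le2\eta$, \eqref{Hess} gives
$$
|v-v^{3\eta}|\ge\psi'(2\al-2\eta)-\psi'(2\al-3\eta)\ge C^{-1}\eta\,\Delta H(p).
$$
So this set contributes at most $CD_{3\eta}/\eta\le C$ to $\int\Delta H(p)$. There are at most $C\ell$ such sets, and outside them $|p|\le5\al/3$. Thus $\int\Delta H(p)\le C\ell$.

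Finally, let $\rho_1\ge\rho_2\ge\dots$ be the jump sizes of $\gamma^{\sqrt\e}$. By \eqref{gap}, $\rho_m^2\le C\e/m^2$ for $m\ge m_0$. Apply Lemma \ref{lem:merge} with $b_j=\rho_j\mathbf 1_{j\ge m_0}$. This leaves at most $m_0+N_0$ jumps, keeps the velocity, and lowers $\cJ$ by at most $C\e$.
\end{proof}

\subsection{The Feynman-Kac formula}

Let $\cN=\{(s_i,z_i)\}$ be a Poisson point process on $(0,t]\times\R^d$ with intensity $\e^{-1}ds\,M(dz)$. Define
$$
X_s=-\sum_{s_i>s}\Phi(\e z_i),\qquad Y_s=Y^\e_s=-\sum_{s_i>s}\e z_i,\qquad [Y]=\sum_i|\e z_i|^2 .
$$
The first two sums are limits of the sums over $|z_i|>r$ as $r\to0$. No compensation is needed, because $M$ is symmetric. Until the end of Section \ref{sec:low} we take $I=I_\e$. The Feynman-Kac formula reads
\begin{equation}\label{FK}
n_\e(t,x)=\E\exp\frac1\e\big(u_\e^0(x+X_0)+F(x+X)\big).
\end{equation}
Since $1+\sum(e^{a_i}-1-a_i)\le\prod(e^{a_i}-a_i)$ and $e^a-a\le e^{a^2}$, we have
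\begin{equation}\label{XY}
\log\big(1+\sup_s|X_s-Y_s|\big)\le[Y].
\end{equation}
For $a<b$ we have $\E e^{p\cdot(Y_b-Y_a)/\e}=e^{(b-a)H(p)/\e}$. Put $\al'=\al/\sqrt d$. Doob's $L^2$ inequality, applied to the exponential of each coordinate with each sign, gives
\begin{equation}\label{Doob}
\E\exp\Big(\frac{\al'}\e\sup_{a\le s\le b}|Y_s-Y_b|\Big)\le8d\,e^{(b-a)\psi(\al)/\e}.
\end{equation}
The same bound holds if only the points with $|z_i|<1$ are kept.

We will also use the Mecke formula \cite[Theorem 4.4]{LP}. For a Poisson process with intensity $\Pi$ and a measurable $f\ge0$,
$$
\E\sum f(w_1,\dots,w_m,\cN)=\int\E f\big(w_1,\dots,w_m,\cN\cup\{w_1,\dots,w_m\}\big)\,\Pi^{\otimes m}(dw),
$$
where the sum is over ordered $m$-tuples of distinct points of $\cN$.

\section{An upper bound for $u_\e$}\label{sec:up}

The goal of this section is the following estimate.

\begin{prop}\label{prop:up}
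Assume \eqref{R1}--\eqref{U2}. Then $u_\e(t,x)\le V_{I_\e}(t,x)+\omega_\e+C\e\ell^2$.
\end{prop}

The small jumps are handled by the next statement, which is proved in Section \ref{sec:double}. Given a subdivision $0=t_0<\dots<t_N=t$ and closed cubes $Q=(Q_0,\dots,Q_{N-1})$, let $\cE^\e(Q)$ be the event
\begin{equation}\label{cell}
Y^\e_{t_j}\in Q_j\quad\text{and}\quad(t_{j+1}-t_j)\sum_{t_j<s_i\le t_{j+1}}|\e z_i|^2\le\frac\e{4K_2}\qquad\text{for }0\le j<N .
\end{equation}

\begin{prop}\label{prop:double}
Let $\xi:[0,t]\to\R^d$ be bounded and measurable, and let the cubes have side $\e$. Then
$$
\e\log\E\big[e^{F(\xi+Y^\e)/\e}\,;\,\cE^\e(Q)\big]\le\sup_\beta\Big(F(\xi+\beta)-\int_0^tL(\dot\beta)\Big)+CN\e ,
$$
where $\beta$ ranges over the absolutely continuous curves with $\beta(0)\in Q_0$ and $\beta(t)=0$. The constant does not depend on $\xi$, the subdivision or the cubes.
\end{prop}

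\begin{proof}[Proof of Proposition \ref{prop:up}]
(i) [Localization] Let $\Omega_0$ be the event
$$
\e\sum_i\min(|z_i|,|z_i|^2)\le\Lambda,\qquad\sup_s\Big|\sum_{s_i>s,\ |z_i|<1}\e z_i\Big|\le\Lambda .
$$
The function $e^{\al\min(|z|,|z|^2)}-1$ is $M$-integrable. With \eqref{Doob}, this gives $\PP(\Omega_0^c)\le Ce^{(C-\al'\Lambda)/\e}$. The integrand in \eqref{FK} is at most $e^{C/\e}$, and $V(t,x)\ge-C$. So we can fix $\Lambda$ such that $\Omega_0^c$ contributes at most $e^{V(t,x)/\e}$ to \eqref{FK}.

On $\Omega_0$ we have $|X_0|\le2\Lambda+e^\Lambda$, so $u_\e^0(x+X_0)\le u^0(x+X_0)+\omega_\e$ if $\varrho'$ is large. Set $\tilde u(y)=\sup_{y'}(u^0(y')-c(y-y'))$. Then $\tilde u\ge u^0$ and $|\tilde u(y)-\tilde u(y')|\le c(y-y')$. It remains to bound $\E[\Psi;\Omega_0]$, where
$$
\Psi(\cN)=\exp\frac1\e\big(\tilde u(x+X_0)+F(x+X)\big).
$$

(ii) [Removing the largest jumps] Let $K=2\max(\Lambda^2,2/\kappa)$. Let $k_1\ge k_2\ge\dots$ be those $|z_i|$ which are at least $1$. On $\Omega_0$ there are at most $\Lambda/\e$ of them. Let $m$ be the largest index with $m\e k_m^2\ge K\ell$, or $m=0$ if there is none. Remove the points corresponding to $k_1,\dots,k_m$.

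For $j>m$ we have $(\e k_j)^2\le K\e\ell/j$, and the points with $|z_i|<1$ contribute at most $\e\Lambda$ to $[Y]$. So, on $\Omega_0$, the remaining configuration belongs to
$$
\Omega_1=\big\{[Y]\le\e q,\ \ \sup|Y|\le2\Lambda\big\},\qquad q=C\ell^2 .
$$
The removed points belong to the set $\mathcal B_m$ of tuples $w=(s_j',z_j')_{j\le m}$ such that
$$
|z_j'|\ge1,\qquad\e\sum|z_j'|\le\Lambda,\qquad m\e\min|z_j'|^2\ge K\ell ,
$$
where $\mathcal B_0$ consists of the empty tuple. By the Mecke formula,
\begin{equation}\label{Mecke}
\E[\Psi;\Omega_0]\le\sum_{m\ge0}\frac1{m!}\int_{\mathcal B_m}\E\big[\Psi(\cN\cup w);\,\cN\in\Omega_1\big]\prod_{j\le m}\frac{ds_j'\,M(dz_j')}\e .
\end{equation}
Fix $w\in\mathcal B_m$ and put $\xi(s)=x-\sum_{s_j'>s}\Phi(\e z_j')$. By \eqref{F1} and \eqref{XY}, on $\Omega_1$,
\begin{equation}\label{PsiY}
\e\log\Psi(\cN\cup w)\le\tilde u(\xi(0)+Y_0)+F(\xi+Y)+C\e\ell^2 .
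\end{equation}

(iii) [Covering $\Omega_1$] Let $N_1=\lceil(4K_2Tq)^{1/2}\rceil\le C\ell$, and cut $(0,t]$ into $N_1^2$ equal steps. Given a configuration in $\Omega_1$, mark the steps in which $\sum_{s_i\le s}|\e z_i|^2$ reaches or passes a new positive multiple of $\e q/N_1$. At most $N_1$ steps are marked. Take as points $t_j$ the ends of the marked steps and the multiples of $t/N_1$.

This subdivision has $N\le3N_1$ intervals. Each of them either is a single step, or has length at most $t/N_1$ and carries at most $\e q/N_1$ of $[Y]$. In both cases the product in \eqref{cell} is at most $T\e q/N_1^2\le\e/(4K_2)$.

There are at most $2^{N_1^2}$ subdivisions. Each $Y_{t_j}$ lies in one of $(C/\e)^d$ fixed cubes of side $\e$. Hence $\Omega_1$ is covered by $e^{C\ell^2}$ events of the form \eqref{cell}. Since $\tilde u$ is Lipschitz, \eqref{PsiY} and Proposition \ref{prop:double} give
\begin{equation}\label{inner}
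\e\log\E\big[\Psi(\cN\cup w);\,\cN\in\Omega_1\big]\le\sup_{\beta(t)=0}\Big(\tilde u(\xi(0)+\beta(0))+F(\xi+\beta)-\int_0^tL(\dot\beta)\Big)+C\e\ell^2 .
\end{equation}

(iv) [Summation] The jumps of $\xi$ cost $2\al\e\sum|z_j'|$, and $\tilde u$ accounts for one more jump at time $0$. So the supremum in \eqref{inner}, minus this cost, is a supremum of values of $\cJ$. The paths involved end at $x$ and have $m$ jumps of size at least $\rho=\e\min|z_j'|$. Since $m\rho\le\Lambda$ and $m\rho^2\ge K\e\ell$,
$$
\min\big(1,\tfrac\kappa2m^2\rho^2\big)\ge\tfrac2Km^2\rho^2\ge2m\e\ell .
$$
By \eqref{gap}, the supremum in \eqref{inner} is at most
$$
V(t,x)+2\al\e\sum|z_j'|-2(m-m_0)\e\ell .
$$
For $m<m_0$ this bound follows from the definition of $V$. Moreover,
$$
\frac t\e\int_{1\le|z|\le\Lambda/\e}e^{2\al|z|}M(dz)\le C\e^{-2}.
$$
Thus \eqref{Mecke} is at most $e^{V(t,x)/\e+C\ell^2}\e^{-2m_0}\sum_mC^m/m!$, which proves the proposition.
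\end{proof}

\section{Proof of Proposition \ref{prop:double}}\label{sec:double}

We compare the scales $\delta$ and $\delta/2$ and sum the errors, in the spirit of the approximate subadditivity arguments of quantitative homogenization. Write $G(Y)=F(\xi+Y)$ and
$$
Z(\delta,Q')=\E\big[e^{G(Y^\delta)/\delta};\,\cE^\delta(Q')\big].
$$
For $\delta=2^{-i}\e$, let $a(\delta)$ be the maximum of $\delta\log Z(\delta,Q')$ over all choices of closed dyadic subcubes $Q_j'\subset Q_j$ of side $\delta$. We have to bound $a(\e)$.

\medskip\noindent
(i) [Sums with random signs] Let $U=\sum\pm w_i$, with independent uniform signs and vectors $w_i$ such that $\sum|w_i|^2\le1/4$. We recall the classical bound
\begin{equation}\label{signs}
\E e^{|U|^2}\le\sqrt2 .
\end{equation}
For a finite sum and an independent standard Gaussian vector $g$,
$$
\E e^{|U|^2}=\E e^{\sqrt2\,g\cdot U}\le\E e^{\sum(g\cdot w_i)^2}\le\E e^{g_1^2/4}=\sqrt2 .
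$$
The second inequality is Jensen's, with weights proportional to $|w_i|^2$. Infinite sums follow by Fatou's lemma.

\medskip\noindent
(ii) [From $\delta$ to $\delta/2$] Let $Y$ and $Y'$ be independent copies of $Y^\delta$. The union of their point processes is a Poisson process with intensity $(\delta/2)^{-1}ds\,M(dz)$. Therefore $\bar Y=(Y+Y')/2$ is a copy of $Y^{\delta/2}$. Given the union, each point belongs to either copy with probability $1/2$, independently of the others. So, conditionally on the union, the processes
$$
U_j(s)=(Y-Y')_s-(Y-Y')_{t_j}=\sum_{t_j<s_i\le s}\pm\,\delta z_i,\qquad t_j\le s\le t_{j+1},
$$
are independent for different $j$, and their signs are independent and uniform.

Suppose that both copies satisfy $\cE^\delta(Q')$, with cubes of side $\delta$. Then $\bar Y_{t_j}\in Q_j'$ by convexity. Adding the two quadratic conditions shows that the union satisfies
\begin{equation}\label{union}
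\frac{K_2(t_{j+1}-t_j)}{2\delta}\sum_{t_j<s_i\le t_{j+1}}|\delta z_i|^2\le\frac14 .
\end{equation}
This is exactly the second condition of \eqref{cell} at scale $\delta/2$. Hence $\bar Y$ satisfies $\cE^{\delta/2}(Q')$. Also $|(Y-Y')_{t_j}|^2\le d\delta^2$, so \eqref{F2} gives
$$
\frac{G(Y)+G(Y')}\delta\le\frac{G(\bar Y)}{\delta/2}+\frac{K_2}{4\delta}\int_0^t|Y-Y'|^2
\le\frac{G(\bar Y)}{\delta/2}+C\delta+\sum_j\frac{K_2}{2\delta}\int_{t_j}^{t_{j+1}}|U_j|^2 .
$$
Condition on a union that satisfies \eqref{union}. By Jensen's inequality in time and \eqref{signs}, the exponential of each term in the last sum has conditional expectation at most $\sqrt2$. We conclude that
$$
Z(\delta,Q')^2\le e^{C\delta}\,2^{N/2}\,Z(\delta/2,Q').
$$
Splitting each cube into $2^d$ subcubes costs a factor $2^{dN}$. Thus $a(\delta)\le a(\delta/2)+CN\delta$. Summing over the dyadic scales,
\begin{equation}\label{dyadic}
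a(\e)\le CN\e+\limsup_{\delta\to0}\ \delta\log\E\big[e^{G(Y^\delta)/\delta};\,Y_0^\delta\in Q_0\big].
\end{equation}

\noindent
(iii) [The limit $\delta\to0$] No rate is needed in this step. Let $S$ be the supremum in the statement. Cut $[0,t]$ into $J$ equal steps, and let $\beta^\delta$ be the piecewise affine interpolation of $Y^\delta$.

The scaled logarithmic moment generating function of the vector of increments is $\frac tJ\sum H(p_j)$, which is finite near $0$. By \cite[Theorem 2.3.6(a)]{DZ}, this vector satisfies the large deviation upper bound, with a good rate function that is at least $\int L(\dot\beta^\delta)$. The quantity $G(\beta^\delta)$ is a bounded continuous function of this vector, and $\{Y_0^\delta\in Q_0\}$ is a closed condition. The upper bound in Varadhan's lemma \cite[Section 4.3]{DZ} gives
$$
\limsup_{\delta\to0}\ \delta\log\E\big[e^{G(\beta^\delta)/\delta};\,Y^\delta_0\in Q_0\big]\le S .
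$$
Let $O_j$ be the supremum in \eqref{Doob} for $Y^\delta$ on the $j$-th step. By \eqref{F1}, \eqref{Doob} and independence,
$$
|G(Y^\delta)-G(\beta^\delta)|\le\frac{2K_2T}J\sum O_j,\qquad
\PP\Big(\sum O_j>\sqrt J\Big)\le(8d)^Je^{(C-\al'\sqrt J)/\delta}.
$$
Since $|G|\le K_2T$, the upper limit in \eqref{dyadic} is at most $\max(S+CJ^{-1/2},\,C-\al'\sqrt J)$. We let $J\to\infty$. \qed

\section{Lower bounds for $u_\e$ and $I_\e$}\label{sec:low}

\begin{prop}\label{prop:low}
Assume \eqref{R1}--\eqref{U2}. For $\e\le t\le T$,
\begin{align}
\e\log I_\e(t)&\ge V_{I_\e}(t,x)-\omega_\e-C\e\ell,\label{lowI}\\
u_\e(t,x)&\ge V_{I_\e}(t,x)-\omega_\e-C\e\ell/t.\label{lowu}
\end{align}
\end{prop}

\begin{proof}
Let $\gamma$ be the path of Lemma \ref{lem:good}, with starting point $y$, velocity $v=\nabla H(p)$ and jumps $(\tau_j,h_j)_{1\le j\le m}$. The numbers $m$, $|y|$ and $|h_j|$ are bounded. Put $\beta(s)=-\int_s^tv$. For an arbitrary $x'\in\R^d$, put
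$$
\zeta=x'-x+Y-\beta .
$$

(i) [Inserting the jumps] The image of $M$ under $z\mapsto\Phi(\e z)$ has a density, which is at least $(1+|h|)^{-d-2\al/\e}$ at the point $h$. The set $\{|z|<1/4\}$ is mapped into the ball of radius $\e/2$. So, for all $h\in\R^d$,
\begin{equation}\label{ball}
M\{|z|\ge1/4,\ |\Phi(\e z)-h|\le\e\}\ge C^{-1}\e^d(1+|h|)^{-d}e^{-c(h)/\e}.
\end{equation}
Let $P$ be the number of points of $\cN$ with $|z_i|\ge1/4$, so that $P\le16[Y]/\e^2$. They form at most $P^{m+1}$ ordered $(m+1)$-tuples. Hence, for any $\Psi\ge0$, the Mecke formula gives
$$
\E\Psi(\cN)\ge\E\Big[(P+m+1)^{-m-1}\int\Psi\big(\cN\cup(s_j',z_j')_{0\le j\le m}\big)\prod_{j=0}^m\mathbf 1_{|z_j'|\ge1/4}\frac{ds_j'\,M(dz_j')}\e\Big].
$$
We apply this to \eqref{FK} at the point $x'$. We restrict the integral to $|s_j'-\tau_j|\le\e$ and $|\Phi(\e z_j')-h_j|\le\e$ for $0\le j\le m$, where
$$
\tau_0=0,\qquad h_0=x'+X_0-\sum_{j\ge1}\Phi(\e z_j')-y .
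$$
The trajectory with the added points then starts within $\e$ of $y$. Outside a set of times of measure $C\e$, it is within $C\e$ of $\gamma+\zeta+X-Y$. Moreover $\log(1+|h_0|)\le|\zeta(0)|+[Y]+C\e$, by \eqref{XY}. Integrating first in $z_0'$ and using \eqref{F1}, \eqref{XY} and \eqref{ball}, we get
$$
n_\e(t,x')\ge\e^C\,\E\exp\frac1\e\Big(u^0(y)-\omega_\e-\sum_{j\ge1}c(h_j)+F(\gamma+\zeta)-C|\zeta(0)|-C[Y]\Big).
$$

(ii) [Change of measure] We use the Esscher transform
$$
d\PP_p=\exp\frac1\e\Big(\int_0^tp\cdot dY-\int_0^tH(p)\Big)d\PP .
$$
Under $\PP_p$, the process $\cN$ is Poisson with intensity $\e^{-1}e^{p(s)\cdot z}ds\,M(dz)$. Hence
\begin{equation}\label{moments}
\E_pY_s=\beta(s),\qquad\E_p|Y_s-\beta(s)|^2\le\E_p[Y]=\e\int_0^t\Delta H(p)\le C\e\ell .
\end{equation}
Since $p\cdot v-H(p)=L(v)$, we obtain
\begin{equation}\label{lower}
n_\e(t,x')\ge\e^Ce^{(V(t,x)-\omega_\e)/\e}\,\E_pe^{\Theta/\e},
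\end{equation}
where
$$
\Theta=F(\gamma+\zeta)-F(\gamma)-\int_0^tp\cdot d\zeta-C|\zeta(0)|-C[Y].
$$

(iii) [Proof of \eqref{lowI}] Integrate \eqref{lower} in $x'$. Inside the expectation, keep only the ball where $|\zeta(0)|\le\e$. On this ball, replacing $\zeta$ by $\zeta-\zeta(0)$ changes $\Theta$ by $O(\e)$. The process $\zeta-\zeta(0)$ is centered and does not depend on $x'$. By \eqref{F2} and \eqref{moments}, the modified $\Theta$ has mean at least $-C\e\ell$. Jensen's inequality gives \eqref{lowI}.

\medskip
(iv) [Proof of \eqref{lowu}] Take $x'=x$. We now have to force $|\zeta(0)|\le\e$. The density of $e^{p\cdot z}M(dz)$ is at least $e^{-4\al|z|}|z|^{1-d}$. So it is at least $\theta$ times the standard Gaussian density, for a fixed $\theta>0$.

Under $\PP_p$ we can therefore write $\cN=\cN'\cup\cN''$, with independent Poisson processes, where $\cN''$ has rate $\theta/\e$ and standard Gaussian marks $z_i$. Let $Y''$ be the contribution of $\cN''$ to $Y$, and write $\zeta=\zeta'+Y''$. Then $\zeta'$ is a centered function of $\cN'$, and $\E_p|\zeta'(s)|^2\le C\e\ell$.

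Let $\cE$ be the event that $\cN''$ has exactly $J=\lceil\theta t/\e\rceil$ points and that $|\zeta(0)|\le\e$. The first condition has probability at least $C^{-1}\sqrt\e$. Given this condition, $Y_0''$ is Gaussian with covariance $\e^2J\,{\rm Id}$, and $\e^2J$ is comparable to $\e t$. Thus
$$
\pi:=\PP_p(\cE\mid\cN')\ge\e^C\exp\Big(-\frac{C|\zeta'(0)|^2}{\e t}\Big).
$$
Define the probability $d\tilde\PP=\pi^{-1}\mathbf 1_\cE\,d\PP_p$. Under $\tilde\PP$ the law of $\cN'$ is unchanged, and $|Y_0''+\zeta'(0)|\le\e$. The $J$ times are still independent, uniform and independent of the marks. The deviations of the marks from their average keep their law, because for Gaussian vectors they are independent of the sum. Consequently
$$
\tilde\E Y_s''=(1-s/t)\,\tilde\E Y_0'',\qquad|\tilde\E Y_0''|\le\e,\qquad\tilde\E|Y_0''|^2\le C\e\ell,
$$
$$
\tilde\E[Y'']\le d\e^2J+\tilde\E|Y_0''|^2\le C\e\ell,\qquad\tilde\E|Y_s''|^2\le\tilde\E|Y_0''|^2+\tilde\E[Y'']\le C\e\ell .
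$$
By \eqref{F2}, $\tilde\E\Theta\ge-C\e\ell$. Jensen's inequality now gives
$$
\e\log\E_pe^{\Theta/\e}\ge\e\log\tilde\E\big(\pi e^{\Theta/\e}\big)\ge\tilde\E\Theta+\e\,\tilde\E\log\pi\ge-C\e\ell/t ,
$$
and \eqref{lowu} follows from \eqref{lower}.
\end{proof}

\section{Stability of the constrained problem \eqref{P}}\label{sec:stab}

\begin{prop}\label{prop:stab}
Assume \eqref{R1}--\eqref{U2}.

(i) Every measurable solution of \eqref{P} is equal a.e. to a nondecreasing function.

(ii) Assume also \eqref{Lip}. Let $I,\tilde I:[0,T]\to[I_m,I_M]$ have total variation at most $B$. Then, with a constant that also depends on $B$,
$$
\sup_{t\le T,\ |x|\le\varrho}|V_I-V_{\tilde I}|+\sup_{t\le T}\Big|\int_0^t(I-\tilde I)\Big|+\int_0^T|I-\tilde I|^2\le C\sup_{t\le T}|\oV_I-\oV_{\tilde I}| .
$$
\end{prop}

Let $t_*=\al/(2K_2)$. We call a path on $[0,t]$ \emph{tame} if, at times $s\ge t-t_*$, it has no jump and $|v(s)|\le\psi'(\al)$.

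\begin{lemma}\label{lem:tame}
The value $\oV_I(t)$ is the supremum of $\cJ_I$ over tame paths.
\end{lemma}

\begin{proof}
Given a path, keep its starting point. For $s\ge t-t_*$, delete the jumps and replace $v$ by $v^\al$. Let $D$ be the length removed. By \eqref{trunc} and the subadditivity of $\log(1+\cdot)$, the action decreases by at least $\al\log(1+D)$. By \eqref{F1}, $F$ decreases by at most $2K_2t_*\log(1+D)=\al\log(1+D)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
(i) Let $t>0$ be a Lebesgue point of $I$. Take a maximizing sequence of tame paths for $\oV_I(t)=0$, whose endpoints converge to some $x_t$. Then $V_I(t,x_t)=0$. For $t'<t$ close to $t$, the restrictions of these paths to $[0,t']$ have value at most $\oV_I(t')=0$. Therefore
$$
0\le\int_{t'}^tR(x_t,I(s))\,ds+C(t-t')^2 ,
$$
and so $R(x_t,I(t))\ge0$. On the other hand, staying at $x_t$ until a time $b>t$ shows that $\int_t^bR(x_t,I(s))\,ds\le0$. By \eqref{R1},
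$$
\int_t^b(I(t)-I(s))_+\,ds\le K_1^2\int_t^b(I(s)-I(t))_+\,ds .
$$
Let $S(a)$ be the essential supremum of $I$ on $(0,a)$. For $a<b$, choose Lebesgue points $t<a$ with $I(t)\to S(a)$. In the limit,
$$
\int_a^b(S(a)-I(s))_+\,ds\le K_1^2(b-a)\big(S(b)-S(a)\big).
$$
Divide by $b-a$ and let $b\downarrow a$. We get $I(a)\ge S(a)$ at each Lebesgue point $a$ where $S$ is continuous. The reverse inequality holds at every Lebesgue point. So $I=S$ a.e.

\medskip
(ii) Take right-continuous representatives. Put $W(t)=\int_0^t(I-\tilde I)$ and $D=\sup_{t\le T}|\oV_I-\oV_{\tilde I}|$. Following \cite{CL}, we write for any path on $[0,t]$
\begin{equation}\label{parts}
\cJ_{\tilde I}(\gamma)-\cJ_I(\gamma)=\int_0^t\phi\,W'\,ds=\phi(t^-)W(t)-\int_{(0,t)}W\,d\phi,
\end{equation}
where
$$
\phi(s)=-\int_0^1\p_IR\big(\gamma(s),rI(s)+(1-r)\tilde I(s)\big)\,dr\in[K_1^{-1},K_1].
$$
The paths used below have bounded length and stay in a fixed ball. So \eqref{Lip} gives $|d\phi|\le C(|d\gamma|+|dI|+|d\tilde I|)$.

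If $W(t)\ge0$, apply \eqref{parts} to a maximizing sequence of tame paths for $\oV_I(t)$. The left side is then at most $D+o(1)$. If $W(t)<0$, exchange $I$ and $\tilde I$. For tame paths, $|d\gamma|\le C\,ds$ after time $t-t_*$. In both cases we obtain, with $\mu=ds+|dI|+|d\tilde I|$,
$$
|W(t)|\le CD+C\sup_{s\le(t-t_*)_+}|W(s)|+C\int_{(0,t)}|W|\,d\mu .
$$
Gronwall's lemma applies even if $\mu$ has atoms. Indeed the interval is open at $t$, and the set $\{s_1<\dots<s_k\}$ has $\mu^{\otimes k}$-measure at most $\mu((0,T))^k/k!$. Let $W_j$ be the maximum of $|W|$ on $[0,\min(jt_*,T)]$. We get $W_j\le C(D+W_{j-1})$ and $W_0=0$. Hence $\sup|W|\le CD$.

Now apply \eqref{parts} to nearly optimal paths for $V_I(t,x)$ and for $V_{\tilde I}(t,x)$. This gives $|V_I-V_{\tilde I}|\le C\sup|W|$. Finally,
$$
\int_0^T|W'|^2=W'(T^-)W(T)-\int_{(0,T)}W\,dW'\le C\sup|W| .\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

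\noindent{\bf [$I_\e$ almost solves \eqref{P}]} We may enlarge $\varrho$. We choose it so that, for all $t\le T$, the ball $\{|x|\le\varrho\}$ contains a maximum point of $V_{I_\e}(t,\cdot)$ and carries a mass at least $I_m/2$ of $n_\e(t,\cdot)$. The second requirement can be met by Proposition \ref{prop:M}.

Integrating the bound of Proposition \ref{prop:up} for $n_\e$ over this ball gives $\oV_{I_\e}\ge-\omega_\e-C\e\ell^2$. For $t\ge\e$, \eqref{lowI} and $I_\e\le I_M$ give $\oV_{I_\e}(t)\le\omega_\e+C\e\ell$. For $t\le\e$ we have $|\oV_{I_\e}(t)|\le K_2\e$. Therefore
\begin{equation}\label{almost}
\sup_{t\le T}|\oV_{I_\e}(t)|\le\omega_\e+C\e\ell^2 .
\end{equation}

\noindent{\bf [Proof of (i)]} By Proposition \ref{prop:M} and Helly's theorem, $I_\e\to I$ in $L^1_{\rm loc}(\R^+)$ along a subsequence. By \eqref{R1},
$$
|V_{I_\e}-V_I|\le K_1\|I_\e-I\|_{L^1(0,T)}\qquad\text{on }[0,T]\times\R^d .
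$$
So \eqref{almost} implies that $I$ solves \eqref{P}, and Propositions \ref{prop:up} and \ref{prop:low} imply that $u_\e\to V_I$ locally uniformly for $t>0$. Monotonicity follows from Proposition \ref{prop:stab}(i).

\medskip
\noindent{\bf [Proof of (ii)]} By Proposition \ref{prop:stab}(i), every solution of \eqref{P} has a representative with variation at most $I_M-I_m$. By Proposition \ref{prop:stab}(ii), two solutions coincide a.e. Hence the whole family converges.

Next apply Proposition \ref{prop:stab}(ii) to $I_\e$ and $I$, whose variations are bounded uniformly in $\e$. With \eqref{almost}, it gives \eqref{rate} with $V_{I_\e}$ in place of $u_\e$. For $t\ge1/\ell$, Propositions \ref{prop:up} and \ref{prop:low} give $|u_\e-V_{I_\e}|\le\omega_\e+C\e\ell^2$. This proves \eqref{rate}. \qed

\section{Two examples: proof of Theorem \ref{th:sharp}}\label{sec:ex}

\subsection{An example where the family does not converge}

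We build two niches such that the population size produced by either one keeps the other from taking over.

\medskip\noindent
(i) [Two population sizes] Fix an integer $q\ge2$ with $(q-1)/(q+1)\ge\sigma$. Let $\phi:\R\to[1/2,2]$ be smooth on $(0,\infty)$, equal to $1$ outside $(0,1)$, and such that
$$
\phi(s)=1+s^{q-1}\cos(s^{-q})\qquad\text{for small }s>0 .
$$
Since $|\phi-1|\le Cs^{q-1}$ and $|\phi'|\le Cs^{-2}$, the function $\phi$ is H\"older continuous with exponent $(q-1)/(q+1)$. Define
$$
f_1(I)=I-1,\qquad f_2(I)=\int_0^{I-1}\phi,\qquad W(t)=t^{2q+3}\big(2+\sin(t^{-q})\big),
$$
$$
I_1(t)=1+t,\qquad I_2(t)=1+t+W'(t).
$$
We have $W'(t)=-qt^{q+2}\cos(t^{-q})+O(t^{2q+2})$ and $W''(t)=O(t)$. Hence
$$
f_2(I_2)-f_2(I_1)=\phi W'+O\big(t^{-2}|W'|^2\big)=W'-qt^{2q+1}\cos^2(t^{-q})+O(t^{2q+2}).
$$
An integration by parts gives $\int_0^ts^{2q+1}\cos(2s^{-q})\,ds=O(t^{3q+2})$. So, for small $t$,
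\begin{equation}\label{cross}
\begin{aligned}
\int_0^t\big(f_2(I_2)-f_2(I_1)\big)&=-\frac{q\,t^{2q+2}}{4q+4}+O(t^{2q+3})\le0,\\
\int_0^t\big(f_1(I_1)-f_1(I_2)\big)&=-W(t)\le0 .
\end{aligned}
\end{equation}

\noindent
(ii) [The data] Let $x_1=-1$ and $x_2=1$. Choose $b,\chi\in C_c^\infty(\R)$, with $|b|\le1/4$ and $0\le\chi\le1$, such that
$$
R(x,I)=b(x)-(1-\chi(x))f_1(I)-\chi(x)f_2(I)
$$
equals $x-x_i-f_i(I)$ for $|x-x_i|\le1/8$. Then \eqref{R1} and \eqref{R2} hold, with $1/2\le I_m<1<I_M$, and $\p_IR\in C^{0,\sigma}$.

For small $t\ge0$, the function $G_i(t)=\int_0^t(f_i(I_i(s))-H(s))\,ds$ is $C^2$, with $G_i(0)=G_i'(0)=0$ and $G_i''(0)=1$. Extend it to a $C^2$ function on $\R$ with $1/2\le G_i''\le2$. Set $w_i(y)=\min_t(G_i(t)-ty)$. Then $-y^2\le w_i(y)\le-y^2/4$, and $\max_y(w_i(y)+ty)=G_i(t)$ is attained at $y=G_i'(t)$. For $\lambda=(\lambda_1,\lambda_2)$ with $\min\lambda_i=0$, let
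$$
u^{0,\lambda}(x)=\max_{i=1,2}\big(w_i(x-x_i)-\lambda_i\big),\qquad n_\e^{0,\lambda}=\frac{e^{u^{0,\lambda}/\e}}{\int e^{u^{0,\lambda}/\e}} .
$$
The denominator is comparable to $\sqrt\e$. So \eqref{U1} and \eqref{U2} hold, uniformly in $\lambda$.

\medskip\noindent
(iii) [The limit problem] We claim that there is $t_0>0$, independent of $I$ and $\lambda$, such that
\begin{equation}\label{niches}
\oV_I(t)=\max_{i=1,2}\Big(\int_0^t\big(f_i(I_i)-f_i(I)\big)-\lambda_i\Big)\qquad\text{for }t\le t_0 .
\end{equation}
To maximize $w_i(y-x_i)+F(\gamma)-\cA(\gamma)$, we only need paths with $|y-x_i|^2/4+\cA(\gamma)\le2K_2t$. For small $t$ these stay within $1/8$ of $x_i$. For them,
$$
F(\gamma)=t(y-x_i)+\int_0^t(t-s)v(s)\,ds+\sum(t-\tau_j)h_j-\int_0^tf_i(I).
$$
Jumps bring no gain, since $t|h|\le c(h)$ for $|h|\le1$ and small $t$. The best choice is $y=x_i+G_i'(t)$ and $v(s)=H'(t-s)$, and this path does stay within $1/8$ of $x_i$. Its value is $G_i(t)+\int_0^tH-\int_0^tf_i(I)$, which proves \eqref{niches}. We reduce $t_0$ so that \eqref{cross} holds on $[0,t_0]$.

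Let $\lambda=(0,a)$ with $a>0$, and let $I$ solve \eqref{P}. As long as the second term in \eqref{niches} is negative, the first one vanishes, so $I=I_1$ a.e. By \eqref{cross}, the second term is then at most $-a$. By continuity it never reaches $0$ on $[0,t_0]$. Hence $I=I_1$ a.e. on $[0,t_0]$, and Theorem \ref{th:main}(i) gives $I_\e\to I_1$ in $L^1(0,t_0)$. In the same way, $I_\e\to I_2$ if $\lambda=(a,0)$.

\medskip\noindent
(iv) [Conclusion] Let $\lambda^j=(0,1/j)$ for odd $j$ and $\lambda^j=(1/j,0)$ for even $j$. Choose $\e_j\downarrow0$ such that, with the datum $n_{\e_j}^{0,\lambda^j}$, the function $I_{\e_j}$ is within $1/j$ of $I_1$ (odd $j$) or of $I_2$ (even $j$) in $L^1(0,t_0)$. For the other values of $\e$ take $\lambda=(0,0)$.

This family satisfies \eqref{U1} and \eqref{U2} with $u^0=u^{0,(0,0)}$, and $(I_\e)_\e$ does not converge. By Theorem \ref{th:main}(i), problem \eqref{P} has two solutions, equal to $I_1$ and to $I_2$ on $[0,t_0]$. \qed

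\subsection{An example for the rate and the subsolution property}

Take $R(x,I)=1-I+b(x)$, where $b$ is smooth, $b(0)=0$ and $-\frac12\le b(x)\le-\frac12\min(|x|^2,1)$. Take
$$
u^0(x)=-\al\log\max(1,|x|),\qquad n_\e^0=\frac{e^{u^0/\e}}{\int e^{u^0/\e}} .
$$
The denominator tends to the volume of the unit ball. So \eqref{R1}--\eqref{Lip} hold with $I_m=1/2$, $I_M=1$ and $A=\al/2$, and $\omega_\e=O(\e)$.

For $I\equiv1$ we have $V_I\le0$ and $V_I(t,0)=0$. So $I\equiv1$ is the solution of \eqref{P}, and by \eqref{log}
\begin{equation}\label{two}
-c(x)\le u(t,x)\le0 .
\end{equation}

\noindent{\bf [The rate]} A path on $[0,1]$ ending at $x$ either stays at distance at least $|x|/2$ from the origin, or has length at least $|x|/2$. The bound on $b$ in the first case, and the bounds on $L$ and $c$ in the second, give $u(1,x)\le-C^{-1}\min(|x|^2,1)$. By Proposition \ref{prop:M}, for $\varrho$ large,
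$$
\frac14\le\int_{|x|\le\varrho}n_\e(1,x)\,dx\le C\e^{d/2}\exp\Big(\frac1\e\max_{|x|\le\varrho}(u_\e-u)(1,x)\Big).
$$
This is the claimed lower bound.

\medskip
\noindent{\bf [$u$ is not a subsolution]} For large $\lambda$, let $\varphi(t,x)=\lambda^{-1}\big((t-\lambda)^2+|x-\lambda e_1|^2\big)$. The function $u$ is continuous for $t>0$, as a locally uniform limit of continuous functions. By \eqref{two}, $u-\varphi$ attains its maximum within distance $C\sqrt{\lambda\log\lambda}$ of $(\lambda,\lambda e_1)$.

At that point $t>0$ and $R(x,1)=-1/2$, while the first derivatives of $\varphi$ are $O(\sqrt{\lambda^{-1}\log\lambda})$. For $\lambda$ large we thus have $\p_t\varphi-H(D_x\varphi)>R(x,1)$ there, and the subsolution inequality fails. \qed

\end{document}
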